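\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=27mm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\ci}{\mathrm{i}}
\newcommand{\ce}{\mathrm{e}}
\newcommand{\cd}{\,\mathrm{d}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Eg}[Thm]{Example}

\title{\textbf{Local time penalizations with the constant clock\\
for general recurrent L\'evy processes}}
\author{Claude}
\date{Autonomous unpublished manuscript}
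\begin{document}
\maketitle

\begin{abstract}
The local time penalization problem along deterministic times is solved for
every integrable weight and every recurrent one-dimensional L\'evy process,
other than a compound Poisson process, for which the origin is regular for
itself. No regular variation, scaling, symmetry or moment condition is needed.
This settles the open problem of conditioning such a process to avoid zero up to
a large fixed time. Kac killing and conditioning to avoid a compact set are
treated in the same generality. In addition, the theorems of Takeda and Yano on
hitting time clocks are freed from their integrability assumption and extended
to arbitrary closed sets, and their question on the integral representation of
the renormalized zero resolvent is answered in the affirmative.
\end{abstract}
{\small Keywords and phrases: L\'evy process; penalization; conditioning;
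ratio limit theorem; concentration function}

\section{Introduction}

The \emph{local time penalization problem} of Roynette--Vallois--Yor~\cite{RVY}
asks for the limit
\begin{equation}\label{eq:problem}
 \lim_{t\to\infty}\frac{\bP_x[F_sf(L_t)]}{\bP_x[f(L_t)]},
\end{equation}
where $L$ is the local time at zero of a process $X$, the function $f\ge0$ is
integrable, and $F_s$ is a bounded functional of the path up to time $s$. They
determined this limit for Brownian motion, and Yano--Yano--Yor~\cite{YYY} did so
for symmetric stable processes. Salminen--Vallois~\cite{SV} treated diffusions
whose inverse local time is assumed to be subexponential. The choice
$f=1_{\{0\}}$ is the problem of conditioning to avoid zero.

For general processes the deterministic time in \eqref{eq:problem}, called the
\emph{constant clock}, has been replaced by random clocks, for which the law of
the local time is explicit. This was done for diffusions by
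Profeta--Yano--Yano~\cite{PYY}, and for L\'evy processes by
Pant\'{\i}~\cite{Panti} and Takeda--Yano~\cite{TY}. Other weights were then
studied with random clocks by Iba--Yano~\cite{IY} and
Iba~\cite{IbaSet,IbaMulti,IbaKac}. For the constant clock,
Takeda~\cite[Section 1.1]{Takeda} records even the case $f=1_{\{0\}}$ as an open
problem for general L\'evy processes. The recent constant clock theorem of
Iba~\cite[Theorem B.1]{IbaKac} requires regular variation of the resolvent.

In this paper we show that, in the recurrent case, the limit \eqref{eq:problem}
exists without any assumption of this kind.

\subsection{Main results}

Let $X$ be a real L\'evy process which starts from $x$ under $\bP_x$. We write
$\bP=\bP_0$, use $\bP_x[\,\cdot\,]$ for expectations, and let $(\cF_t)$ be the
usual augmented filtration. The exponent $\varPsi=\theta+\ci\omega$, with
$\theta$ and $\omega$ real, is defined by
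$\bP[\ce^{\ci\lambda X_t}]=\ce^{-t\varPsi(\lambda)}$, so that
\[
 \varPsi(\lambda)=\ci v\lambda+\frac12\sigma^2\lambda^2
 +\int_\bR\bigl(1-\ce^{\ci\lambda x}+\ci\lambda x1_{\{|x|<1\}}\bigr)\nu(\mathrm dx).
\]
Put $m^2=\bP[X_1^2]\in(0,\infty]$, with the convention $1/\infty=0$. Put
$T_B=\inf\{t>0:X_t\in B\}$ and $T_a=T_{\{a\}}$. Our standing assumption is:
\begin{itemize}
 \item[\textbf{(H)}] $X$ is recurrent, $X$ is neither a compound Poisson process
 nor constant, and $\bP(T_0=0)=1$.
\end{itemize}
Apart from recurrence, this is just the condition for $X$ to have bounded
continuous resolvent densities $r_q$, $q>0$. Takeda--Yano~\cite{TY} assume
recurrence and
\begin{itemize}
 \item[\textbf{(A)}] $\int_0^\infty|q+\varPsi(\lambda)|^{-1}\cd\lambda<\infty$
 for all $q>0$,
\end{itemize}
which is strictly stronger; see Example~\ref{Eg:notA}.

We begin with the function which describes the limits. Set
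$h_q(x)=r_q(0)-r_q(-x)$.

\begin{Thm}\label{Thm:h}
Under \textup{(H)}, the following statements are true.
\begin{enumerate}
 \item As $q\to0+$, the functions $h_q$ converge locally uniformly to a
 non-negative, continuous and subadditive function $h$, the renormalized zero
 resolvent.
 \item As $y\to\pm\infty$, we have $h(y)/|y|\to1/m^2$ and
 $h(x+y)-h(y)\to\pm x/m^2$ for every $x\in\bR$.
 \item We always have $\int_0^1|\Im(\lambda/\varPsi(\lambda))|\cd\lambda<\infty$.
 If \textup{(A)} holds, then, whether or not $m^2$ is finite, $h$ is given by the
 absolutely convergent integral
 \begin{equation}\label{eq:repr}
  h(x)=\frac1\pi\int_0^\infty
  \Re\Bigl(\frac{1-\ce^{\ci\lambda x}}{\varPsi(\lambda)}\Bigr)\cd\lambda.
 \end{equation}
\end{enumerate}
\end{Thm}

Theorem~\ref{Thm:h} is proved in Section~\ref{Sec:h}. Let $L$ be the local time
at zero, normalized by \eqref{eq:laplace} below, and let $n$ be the associated
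excursion measure. Define
\[
 \rho(t)=n(T_0>t),\qquad h^S(x)=h(x)+h(-x).
\]
Let $\cL^1_+$ be the class of Borel functions $f:[0,\infty)\to[0,\infty)$ with
$\|f\|_1=\int_0^\infty f(u)\cd u<\infty$. Functions which agree almost
everywhere are not identified. The next theorem is the core of the paper.

\begin{Thm}\label{Thm:ratio}
Assume \textup{(H)}, and let $f\in\cL^1_+$ and $x\in\bR$.
\begin{enumerate}
 \item For all $t>0$ we have $2^{-10}\le\rho(t)r_{1/t}(0)\le2$ and
 \begin{equation}\label{eq:bound}
  \bP_x[f(L_t)]\le C\rho(t)\bigl\{h^S(x)f(0)+\|f\|_1\bigr\},
 \end{equation}
 where $C$ is an absolute constant, the same for all processes.
 \item We have
 \begin{equation}\label{eq:ratio}
  \lim_{t\to\infty}\frac{\bP_x[f(L_t)]}{\rho(t)}=h(x)f(0)+\|f\|_1.
 \end{equation}
 In particular, $\bP_x(T_0>t)/n(T_0>t)\to h(x)$.
\end{enumerate}
\end{Thm}

Following~\cite{TY}, for $f\in\cL^1_+$ and $-1\le\gamma\le1$ we set
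\[
 h^{(\gamma)}(x)=h(x)+\frac{\gamma x}{m^2},\qquad
 M^{(\gamma)}_s=h^{(\gamma)}(X_s)f(L_s)+\int_0^\infty f(L_s+u)\cd u.
\]
In statements of almost sure convergence, conditional expectations are the
versions given by the Markov property.

\begin{Thm}[constant clock]\label{Thm:const}
Assume \textup{(H)}, and let $f\in\cL^1_+$ and $x\in\bR$. Every $M^{(\gamma)}$
is a non-negative $\bP_x$-martingale, and for each $s\ge0$,
\[
 \lim_{t\to\infty}\frac{\bP_x[f(L_t)\,|\,\cF_s]}{\rho(t)}=M^{(0)}_s
 \qquad\text{$\bP_x$-a.s.\ and in $\cL^1(\bP_x)$.}
\]
Hence, whenever $h(x)f(0)+\|f\|_1>0$ and $F_s$ is bounded and
$\cF_s$-measurable,
\[
 \lim_{t\to\infty}\frac{\bP_x[F_sf(L_t)]}{\bP_x[f(L_t)]}
 =\bP_x\biggl[F_s\frac{M^{(0)}_s}{M^{(0)}_0}\biggr].
\]
\end{Thm}

Theorems~\ref{Thm:ratio} and~\ref{Thm:const} are proved in
Section~\ref{Sec:const}. The case $f=1_{\{0\}}$ answers the question
in~\cite{Takeda}.

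\begin{Cor}\label{Cor:avoid}
Assume \textup{(H)} and $h(x)>0$. For bounded $\cF_s$-measurable $F_s$,
\[
 \lim_{t\to\infty}\bP_x[F_s\,|\,T_0>t]
 =\bP_x\Bigl[F_s\frac{h(X_s)}{h(x)};\,T_0>s\Bigr].
\]
\end{Cor}

The one-point and two-point hitting time clocks of~\cite{TY} are special cases
of the following result, which is proved in Section~\ref{Sec:set}. Let
$\widehat\bP$ be the law of the dual process $-X$ started from zero.

\begin{Thm}[set hitting time clock]\label{Thm:set}
Assume \textup{(H)}. Let $B_k$ be non-empty closed sets whose distances from the
origin tend to infinity. If $m^2<\infty$, suppose that
$\widehat\bP[\sgn X_{T_{B_k}}]\to\gamma$; if $m^2=\infty$, put $\gamma=0$. Then,
for $f\in\cL^1_+$, $x\in\bR$ and $s\ge0$,
\[
 \lim_{k\to\infty}\bP[L_{T_{B_k}}]\,\bP_x[f(L_{T_{B_k}})\,|\,\cF_s]
 =M^{(\gamma)}_s\qquad\text{$\bP_x$-a.s.\ and in $\cL^1(\bP_x)$.}
\]
\end{Thm}

Finally, the constant clock also works for weights which involve the local times
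$L^y$ at many levels. The proof is in Section~\ref{Sec:Kac}.

\begin{Thm}[Kac killing and compact sets]\label{Thm:Kac}
Assume \textup{(H)}. Let $B$ be a compact set and $\mu$ a measure on $\bR$ with
$\int(1+h^S)\cd\mu<\infty$, and suppose that $B\ne\emptyset$ or $\mu\ne0$. Put
\[
 \Gamma_t=1_{\{T_B>t\}}\exp\Bigl(-\int_\bR L^y_t\,\mu(\mathrm dy)\Bigr).
\]
Then $\varphi(x)=\lim_{t\to\infty}\bP_x[\Gamma_t]/\rho(t)$ exists and is finite
for every $x$, and it is positive if $B=\emptyset$. For each $s\ge0$,
\[
 \lim_{t\to\infty}\frac{\bP_x[\Gamma_t\,|\,\cF_s]}{\rho(t)}=\Gamma_s\varphi(X_s)
 \qquad\text{$\bP_x$-a.s.\ and in $\cL^1(\bP_x)$.}
\]
Hence $\bP_x[F_s\Gamma_t]/\bP_x[\Gamma_t]\to
\bP_x[F_s\Gamma_s\varphi(X_s)]/\varphi(x)$ whenever $\varphi(x)>0$ and $F_s$ is
bounded and $\cF_s$-measurable.
\end{Thm}

\subsection{Backgrounds of the ratio limit theorem}

For recurrent lattice random walks, the analogue of
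$\bP_x(T_0>t)/\rho(t)\to h(x)$ is due to Kesten--Spitzer~\cite{KS}; see also
Kesten~\cite{Kesten} and Spitzer~\cite[Chapter VII]{Spitzer}. Hitting times of
sets by non-lattice walks were studied by Port--Stone~\cite{PS} and
Ornstein~\cite{Ornstein}. We borrow from this theory the idea of identifying a
limit through the uniqueness, up to a linear term, of a potential kernel. The
random walk theorems do not apply directly, since a discrete skeleton of $X$
never hits a given point. Moreover, a merely integrable $f$ calls for a uniform
bound on the density of $L_t$, although $X$ need not have a transition density.

For L\'evy processes, estimates and asymptotics of $\bP_x(T_0>t)$ were obtained
by Grzywny--Ryznar~\cite{GR} and Grzywny--Le\.zaj--Mi\'sta~\cite{GLM} under
symmetry, weak scaling or regular variation hypotheses. Our starting point is
that one scaling inequality holds automatically (Lemma~\ref{Lem:scaling}). It
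leads to the subexponentiality which is assumed in~\cite{SV}, and, by iterating
a concentration inequality, to the density bound.

Under (A), parts (i) and (ii) of Theorem~\ref{Thm:h} and the martingale property
of $M^{(\gamma)}$ are due to Takeda--Yano~\cite{TY}. Tsukada~\cite{Tsukada}
proved \eqref{eq:repr} by assuming both (A) and the finiteness of the integral in
part (iii). Takeda--Yano verified that finiteness when $m^2<\infty$, and left
\eqref{eq:repr} open when $m^2=\infty$; see~\cite[Section 1.2]{TY}.

For Brownian motion and symmetric stable processes, the case $B=\emptyset$ of
Theorem~\ref{Thm:Kac} is in~\cite{RVY,YYY}, with the same condition on $\mu$.
Under (A), the exponential clock was treated by Iba for bounded
sets~\cite{IbaSet} and for compactly supported $\mu$~\cite{IbaKac}. The constant
clock is obtained in~\cite[Theorem B.1]{IbaKac} under (A), for compactly
supported $\mu$, when $r_q(0)$ is regularly varying at $0+$ with index in
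$(-1,0)$. Theorem~\ref{Thm:Kac} needs none of these three conditions.

\subsection{Organization}

Section~\ref{Sec:pre} collects the known facts which we use.
Section~\ref{Sec:h} deals with the function $h$. Sections~\ref{Sec:const}
and~\ref{Sec:set} treat local time penalization with the constant clock and the
set hitting time clock, and Section~\ref{Sec:Kac} treats Kac killing.

\section{Preliminaries}\label{Sec:pre}

From now on (H) is in force. The letter $C$ denotes a positive absolute
constant, which may change from line to line.

\subsection{Resolvent density and local times}

For the facts in this subsection and the next, see
\cite[Chapters II, IV and V]{Bertoin} and \cite[Section 2]{TY}. By the theorem
of Kesten and Bretagnolle, a recurrent process satisfies (H) if and only if
\begin{equation}\label{eq:KB}
 \int_\bR\Re\frac1{1+\varPsi(\lambda)}\cd\lambda<\infty,\quad\text{and}\quad
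 \sigma>0\ \text{ or }\int_{|x|<1}|x|\,\nu(\mathrm dx)=\infty.
\end{equation}
In particular $X_t$ has no atoms for $t>0$ \cite[Theorem 27.4]{Sato}. The
density $r_q$ is continuous, has integral $1/q$ and has Fourier transform
$1/(q+\varPsi)$. There is a jointly measurable family of local times $L^a$, each
continuous in time, with $L=L^0$, and
\begin{equation}\label{eq:laplace}
 \bP_x\Bigl[\int_0^\infty\ce^{-qt}\cd L^a_t\Bigr]=r_q(a-x),\qquad
 \bP_x[\ce^{-qT_a}]=\frac{r_q(a-x)}{r_q(0)}.
\end{equation}
Thus $r_q\le r_q(0)$, and $r_q$ vanishes at infinity. Recurrence gives
$r_q(0)\to\infty$ as $q\to0+$, and $T_a<\infty$ and $L_\infty=\infty$ almost
surely. For a finite measure $\mu$, the process $\int L^y_t\,\mu(\mathrm dy)$ is
a continuous additive functional.

\subsection{Excursions and the last exit formula}

Let $\eta_l=\inf\{t:L_t>l\}$. Under $\bP$, this is a driftless subordinator
whose L\'evy measure has tail $\rho$, and
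\begin{equation}\label{eq:eta}
 \bP[\ce^{-q\eta_l}]=\ce^{-l/r_q(0)},\qquad
 \frac1{r_q(0)}=n[1-\ce^{-qT_0}]=q\int_0^\infty\ce^{-qt}\rho(t)\cd t.
\end{equation}
Under $\bP_x$, it is the sum of $T_0$ and an independent copy of this
subordinator. On $(0,\infty)$ the function $\rho$ is right-continuous and
non-increasing, with $\rho(0+)=\infty$ and $\rho(\infty)=0$. \emph{We set
$\rho(t)=0$ for $t\le0$.} If $B$ is a non-empty closed set and $0\notin B$, then
$L_{T_B}$ is exponentially distributed under $\bP$, with rate
$n(T_B<T_0)\in(0,\infty)$.

A fixed time $t>0$ is almost surely outside the closure of the zero set, because
$X_{t-}=X_t\ne0$. The compensation formula therefore gives, for $0<s\le t$ and
$f\ge0$,
\begin{multline}\label{eq:last}
 \bP_x[f(L_t);\,X\text{ has no zero in }(s,t]]\\
 =f(0)\bP_x(T_0>t)+\bP_x\Bigl[\int_0^sf(L_u)\rho(t-u)\cd L_u\Bigr].
\end{multline}
We note two consequences of the case $s=t$. Taking $f=1$ and translating,
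\begin{equation}\label{eq:last1}
 \bP_x\Bigl[\int_0^t\rho(t-u)\cd L^a_u\Bigr]\le1.
\end{equation}
Substituting $u=\eta_l$, we see that $L_t$ has under $\bP$ the density
\begin{equation}\label{eq:g}
 g_t(l)=\bP[\rho(t-\eta_l)],\qquad l>0.
\end{equation}
The same formula defines $g_t=0$ for $t\le0$.

\subsection{Concentration functions}

For a random variable $Y$, let $Q(Y,\delta)=\sup_u\bP(u\le Y\le u+\delta)$.
Adding an independent variable to $Y$ does not increase $Q(Y,\delta)$. If $Y$ is
infinitely divisible with L\'evy measure $\Lambda$, then
\begin{equation}\label{eq:conc}
 Q(Y,\delta)\le C\Lambda(\{|x|>\delta\})^{-1/2};
\end{equation}
see \cite[Chapter III]{Petrov}. It follows that $Q(X_t,\delta)\to0$ as
$t\to\infty$ for small $\delta$ (this is trivial if $\nu=0$), and hence for all
$\delta$. For a compact set $K$ and $R>0$, we deduce that
\begin{equation}\label{eq:eps}
 \varepsilon_t(K,R):=\sup_{z\in\bR}
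 \bP_z(X\text{ visits $K$ during }[t-R,t+R])\xrightarrow[t\to\infty]{}0.
\end{equation}
Indeed, for every $d>0$ this quantity is at most
$Q(X_{t-R},\operatorname{diam}K+2d)+\bP(\sup_{u\le2R}|X_u|>d)$.

\section{The renormalized zero resolvent}\label{Sec:h}

\subsection{Key lemmas}

\begin{Lem}\label{Lem:scaling}
For $0<q\le p$, we have $r_q(0)\le8\sqrt{p/q}\;r_p(0)$.
\end{Lem}
\begin{proof}
Put $J(q)=\int_\bR q^2(q^2+|\varPsi(\lambda)|^2)^{-1}\cd\lambda$. Since
$\theta\ge0$, we have $q^2+|\varPsi|^2\le|q+\varPsi|^2\le2(q^2+|\varPsi|^2)$. By
Plancherel's theorem,
\[
 \tfrac12J(q)\le2\pi q^2\|r_q\|_2^2\le J(q).
\]
The function $|\varPsi|^{1/2}$ is subadditive \cite[Proposition 7.15]{BF}, so
$|\varPsi(k\lambda)|\le k^2|\varPsi(\lambda)|$ for integers $k\ge1$. The
substitution $\lambda\mapsto k\lambda$ then gives $J(k^2q)\ge kJ(q)$. As $J$ is
non-decreasing, the choice $k=\lfloor\sqrt{p/q}\rfloor$ yields
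$J(q)\le2\sqrt{q/p}\,J(p)$. Since $\|r_p\|_2^2\le r_p(0)/p$, we obtain
\[
 \|r_q\|_2^2\le4\sqrt p\,q^{-3/2}r_p(0).
\]
By the resolvent equation,
$-\frac{\mathrm d}{\mathrm dq}r_q(0)=\int r_q(x)r_q(-x)\cd x\le\|r_q\|_2^2$.
Integrating from $q$ to $p$ gives $r_q(0)-r_p(0)\le8(\sqrt{p/q}-1)r_p(0)$.
\end{proof}

For $r>0$ write $\bar\nu(r)=\nu(\{|x|>r\})$ and
\[
 V(r)=\sigma^2+\int_{|x|\le r}x^2\nu(\mathrm dx),\qquad
 U(r)=V(r)+r^2\bar\nu(r)=\sigma^2+\int(x^2\wedge r^2)\nu(\mathrm dx).
\]
Both functions are non-decreasing, and $U(2r)\le4U(r)$. By \eqref{eq:KB},
$c_0:=V(1)/3>0$. Since $1-\cos u\ge u^2/3$ for $|u|\le1$,
\begin{equation}\label{eq:theta}
 \theta(\lambda)\ge\tfrac13\lambda^2V(1/\lambda)\ge c_0\lambda^2,
 \qquad0<\lambda\le1.
\end{equation}

\begin{Lem}\label{Lem:T}
We have $\displaystyle\int_0^1
\frac{\lambda|\omega(\lambda)|}{|\varPsi(\lambda)|^2}\cd\lambda<\infty$.
\end{Lem}
\begin{proof}
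Divide $(0,1]$ into the blocks $I_r=(1/(2r),1/r]$, $r=1,2,4,\dots$. Call $r$
\emph{bad} if $r^2\bar\nu(r)\ge U(r)/2$, and \emph{good} otherwise.

Let $r$ be bad, and put $a=c_0/(4r^2)$ and $b=\bar\nu(r)>0$. For
$\lambda\in I_r$ we have
$\theta(\lambda)\ge a+\int_{|x|>r}(1-\cos\lambda x)\nu(\mathrm dx)$. As in the
usual proof of \eqref{eq:conc}, we apply Jensen's inequality:
\[
 \frac1{\theta(\lambda)}\le\frac1b\int_{|x|>r}
 \frac{\nu(\mathrm dx)}{a+b(1-\cos\lambda x)}.
\]
The integral of $1/(a+b(1-\cos u))$ over a period is $2\pi/\sqrt{a(a+2b)}$. If
$|x|>r$, then $[0,|x|/r]$ is covered by at most $2|x|/r$ periods. Since
$|\omega|/|\varPsi|^2\le1/\theta$, it follows that
\[
 \int_{I_r}\frac{\lambda|\omega|}{|\varPsi|^2}\cd\lambda
 \le\frac{4\pi}{r^2\sqrt{2ab}}\le\frac{8\pi}{\sqrt{c_0U(r)}}.
\]
For bad $r$ we also have $U(r/2)\le V(r)+r^2\bar\nu(r)/4\le\frac58U(r)$. Thus
$U$ grows at least geometrically along the bad values of $r$, and the bad blocks
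have a finite total contribution.

If $r$ is good and $\lambda\in I_r$, then
$V(1/\lambda)\ge V(r)\ge U(r)/2\ge U(1/\lambda)/8$. In view of
\eqref{eq:theta}, it remains to prove that
\begin{equation}\label{eq:good}
 \int_0^1\frac{\lambda|\omega(\lambda)|}
 {\lambda^4U(1/\lambda)^2+\omega(\lambda)^2}\cd\lambda<\infty.
\end{equation}
For $R\ge1$ there is a real number $b_R$ such that
\[
 \omega(\lambda)=b_R\lambda+e_R(\lambda),\qquad
 e_R(\lambda)=\int(\lambda x1_{\{|x|\le R\}}-\sin\lambda x)\nu(\mathrm dx).
\]
From $\int_0^\infty(u-\sin u)u^{-3}\cd u=\pi/4$ we get
\[
 \int_{1/R}^\infty\frac{|e_R(\lambda)|}{\lambda^3}\cd\lambda
 \le\frac\pi4V(R)+\frac12R^2\bar\nu(R)\le U(R).
\]
For $\kappa>0$, the function $u\mapsto|u|/(\kappa^2\lambda^4+u^2)$ has Lipschitz
constant $\kappa^{-2}\lambda^{-4}$. Therefore
\[
 \int_{1/R}^1\frac{\lambda|\omega|}{\kappa^2\lambda^4+\omega^2}\cd\lambda
 \le\int_0^\infty\frac{|b_R|}{\kappa^2\lambda^2+b_R^2}\cd\lambda
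 +\frac{U(R)}{\kappa^2}
 \le\frac\pi{2\kappa}+\frac{U(R)}{\kappa^2}.
\]
Use this for all $R\ge1$ with $U(R)<2\kappa$. It shows that the set
$\{\lambda:\kappa\le U(1/\lambda)<2\kappa\}$ contributes at most $4/\kappa$ to
\eqref{eq:good}. Summing over $\kappa=2^kU(1)$, $k\ge0$, finishes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{Thm:h}}

\begin{proof}[Proof of (i) and (iii) of Theorem~\ref{Thm:h}]
The function $1/(1+\varPsi)$ is the Fourier transform of the bounded probability
density $r_1$. So it is square integrable, vanishes at infinity, and has modulus
less than one off the origin. Hence $\inf_{\lambda\ge1}|\varPsi(\lambda)|>0$ and
\begin{equation}\label{eq:L2}
 \int_1^\infty|\varPsi(\lambda)|^{-2}\cd\lambda<\infty.
\end{equation}
Fourier inversion of the convolution in $r_q=r_1+(1-q)r_q*r_1$ gives
\begin{equation}\label{eq:rq}
 r_q(-x)=r_1(-x)+\frac1\pi\int_0^\infty
 \Re\frac{(1-q)\ce^{\ci\lambda x}}{(q+\varPsi)(1+\varPsi)}\cd\lambda,
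\end{equation}
and so
\[
 h_q(x)=h_1(x)+\frac1\pi\int_0^\infty\Re\Bigl(
 \frac{1-\ce^{\ci\lambda x}}{q+\varPsi}
 -\frac{1-\ce^{\ci\lambda x}}{1+\varPsi}\Bigr)\cd\lambda.
\]
Let $0<q\le1$. On $[1,\infty)$ the integrand is bounded in modulus by
$2|\varPsi|^{-2}$. On $(0,1)$, we use \eqref{eq:theta} and
$|q+\varPsi|\ge|\varPsi|$ to get
\[
 \Bigl|\Re\frac{1-\ce^{\ci\lambda x}}{q+\varPsi}\Bigr|
 =\frac{|(q+\theta)(1-\cos\lambda x)-\omega\sin\lambda x|}{|q+\varPsi|^2}
 \le\frac{x^2}{c_0}+|x|\frac{\lambda|\omega|}{|\varPsi|^2}.
\]
By \eqref{eq:L2}, Lemma~\ref{Lem:T} and dominated convergence, $h_q$ converges
pointwise to the continuous function
\begin{equation}\label{eq:hformula}
 h(x)=h_1(x)+\frac1\pi\int_0^\infty
 \Re\frac{1-\ce^{\ci\lambda x}}{\varPsi(1+\varPsi)}\cd\lambda,
\end{equation}
and this integral converges absolutely. Under (A), Fourier inversion gives
$h_1(x)=\frac1\pi\int_0^\infty\Re\frac{1-\ce^{\ci\lambda x}}{1+\varPsi}\cd\lambda$,
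so \eqref{eq:hformula} becomes \eqref{eq:repr}. With Lemma~\ref{Lem:T}, this
proves (iii).

As in~\cite{Panti,TY}, the strong Markov property gives
$\bP_{x+y}[\ce^{-qT_0}]\ge\bP_x[\ce^{-qT_0}]\bP_y[\ce^{-qT_0}]$. Thus
$h_q(x)=r_q(0)\bP_x[1-\ce^{-qT_0}]$ is non-negative and subadditive, and so is
$h$. The strong Markov property also gives
\[
 \bP\Bigl[\int_0^{T_x}\ce^{-qt}\cd L_t\Bigr]
 =r_q(0)-\frac{r_q(x)r_q(-x)}{r_q(0)}
 =h_q(x)+h_q(-x)\Bigl(1-\frac{h_q(x)}{r_q(0)}\Bigr).
\]
This quantity is at least $h_q(x)$, and it increases as $q$ decreases. Therefore
\begin{equation}\label{eq:hS}
 \bP[L_{T_x}]=h^S(x),\qquad h_q\le h^S,\qquad|h_q(x+y)-h_q(x)|\le h^S(y).
\end{equation}
The last inequality shows that $(h_q)$ is equicontinuous, which completes the
proof of (i).
\end{proof}

The next two lemmas are used both for part (ii) and in Section~\ref{Sec:const}.
By \eqref{eq:hformula},
\begin{equation}\label{eq:hSbound}
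 h^S(x)\le2r_1(0)+\frac2\pi\int_0^\infty
 \frac{1-\cos\lambda x}{|\varPsi|\,|1+\varPsi|}\cd\lambda.
\end{equation}

\begin{Lem}\label{Lem:poisson}
For $x\in\bR$ and $s>0$, we have $\bP_x[h^S(X_s)]<\infty$ and
$\bP_x[h(X_s)]=h(x)+\bP_x[L_s]$.
\end{Lem}
\begin{proof}
We have $\bP[1-\cos\lambda X_s]\le2\wedge(s|\varPsi(\lambda)|)$. So
\eqref{eq:hSbound} and \eqref{eq:L2} prove the first claim for $x=0$, and
subadditivity extends it to all $x$. By \eqref{eq:laplace} and the Markov
property,
\[
 \bP_x[h_q(X_s)]=h_q(x)-(\ce^{qs}-1)r_q(-x)
 +\ce^{qs}\bP_x\Bigl[\int_0^s\ce^{-qu}\cd L_u\Bigr].
\]
Let $q\to0+$. On the left we use $h_q\le h^S$. On the right we use
$qr_q(0)\to0$, which follows from Lemma~\ref{Lem:scaling}.
\end{proof}

\begin{Lem}\label{Lem:liouville}
Let $m^2=\infty$. Suppose that $D:\bR\to\bR$ and a constant $c$ satisfy
\[
 D(0)=0,\qquad|D(x+y)-D(x)|\le c\,h^S(y),\qquad\bP_x[D(X_s)]=D(x)
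\]
for all $x,y\in\bR$ and $s>0$. Then $D=0$.
\end{Lem}
\begin{proof}
Fix $y$ and put $u(x)=D(x+y)-D(x)$. Then $u$ is bounded and continuous, and
$u(X_s)$ is a martingale. Optional stopping at $T_0$ gives $u(x)=u(0)=D(y)$. So
$D$ is additive, and $|D(y)|\le c\,h^S(ky)/k$ for all integers $k\ge1$. Split
the integral in \eqref{eq:hSbound} at $\delta\in(0,1)$. By \eqref{eq:theta} and
\eqref{eq:L2},
\[
 \limsup_{|x|\to\infty}\frac{h^S(x)}{|x|}
 \le\sup_{0<\lambda<\delta}\frac{\lambda^2}{|\varPsi(\lambda)|}
 \le\frac3{V(1/\delta)}.
\]
Since $m^2=\infty$, the right side tends to zero with $\delta$. Hence $D(y)=0$.
\end{proof}

\begin{proof}[Proof of (ii) of Theorem~\ref{Thm:h}]
It is enough to find the limit of $D_y(x)=h(x+y)-h(y)$, because the limit of
$h(y)/|y|$ then follows by summing increments.

Let $m^2=\infty$. We have $D_y(0)=0$ and $|D_y(x+z)-D_y(x)|\le h^S(z)$. By
Lemma~\ref{Lem:poisson},
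\[
 0\le\bP_x[D_y(X_s)]-D_y(x)=\bP_{x+y}[L_s]\le\ce^sr_1(-x-y)
 \xrightarrow[|y|\to\infty]{}0.
\]
The family $(D_y)$ is relatively compact for locally uniform convergence. By
dominated convergence, every limit point as $|y|\to\infty$ satisfies the
hypotheses of Lemma~\ref{Lem:liouville}. Thus $D_y\to0$.

For $m^2<\infty$ we adapt the argument of~\cite{TY}. Recurrence forces
$\bP[X_1]=0$, so $\varPsi(\lambda)\sim m^2\lambda^2/2$ as $\lambda\to0$, and
$|\varPsi|/\theta$ is bounded on $(0,1]$. Hence
$|\lambda/\varPsi-\lambda/\theta|=\lambda|\omega|/(\theta|\varPsi|)$ is
integrable on $(0,1)$ by Lemma~\ref{Lem:T}. The functions
$(1-\ce^{\ci\lambda x}+\ci\lambda x)/\varPsi$ and
$(1-\ce^{\ci\lambda x})/(1+\varPsi)$ are bounded there. Together with
\eqref{eq:L2}, this shows that
\[
 \frac{1-\ce^{\ci\lambda x}}{\varPsi(1+\varPsi)}
 +\frac{\ci\lambda x}{\theta}1_{\{\lambda<1\}}
\]
is integrable on $(0,\infty)$. By \eqref{eq:hformula} and the Riemann--Lebesgue
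lemma,
\[
 D_y(x)=\frac x\pi\int_0^1\frac{\lambda^2}{\theta(\lambda)}
 \frac{\sin\lambda y}{\lambda}\cd\lambda+o(1),\qquad|y|\to\infty.
\]
Now $\theta(\lambda)/\lambda^2=\sigma^2/2+\int z^2k(\lambda z)\nu(\mathrm dz)$,
where $k(u)=(1-\cos u)/u^2$ has finite total variation on $\bR$. By
\eqref{eq:theta}, $\lambda^2/\theta(\lambda)$ is therefore of bounded variation
on $(0,1]$, and its limit at zero is $2/m^2$. Jordan's theorem on Dirichlet
integrals gives $D_y(x)\to\pm x/m^2$ as $y\to\pm\infty$.
\end{proof}

\begin{Eg}\label{Eg:notA}
Let $v=\sigma=0$ and $\nu(\mathrm dx)=x^{-2}1_{(-1,0)}(x)\cd x$. The process is
centred, hence recurrent. As $\lambda\to\infty$, we have
$\theta(\lambda)\sim\pi\lambda/2$ and $|\omega(\lambda)|\sim\lambda\log\lambda$.
Thus \eqref{eq:KB} holds, and with it (H), whereas (A) fails.
\end{Eg}

\section{Local time penalization with constant clock}\label{Sec:const}

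\subsection{The tail of the excursion length}

\begin{Lem}\label{Lem:rho}
For $t>0$, we have $2^{-10}\le\rho(t)r_{1/t}(0)\le2$. Moreover,
\begin{gather}
 \rho(s)\le C\sqrt{t/s}\,\rho(t),\qquad0<s\le t,\label{eq:doubling}\\
 \bP_x(T_0>t)\le Ch^S(x)\rho(t),\qquad\bP(\eta_l>t)\le Cl\rho(t).\label{eq:tails}
\end{gather}
\end{Lem}
\begin{proof}
Put $\varPhi(q)=1/r_q(0)$. The inequality $1_{\{u>t\}}\le2(1-\ce^{-u/t})$,
together with \eqref{eq:laplace}, \eqref{eq:eta} and \eqref{eq:hS}, gives
\[
 \rho(t)\le2\varPhi(1/t),\quad\bP_x(T_0>t)\le2h^S(x)\varPhi(1/t),\quad
 \bP(\eta_l>t)\le2l\varPhi(1/t).
\]
By Lemma~\ref{Lem:scaling}, $\rho(u/q)\le16u^{-1/2}\varPhi(q)$ for $0<u\le1$.
Hence, with $\delta=2^{-12}$,
\[
 \varPhi(q)=\int_0^\infty\ce^{-u}\rho(u/q)\cd u
 \le32\sqrt\delta\,\varPhi(q)+\rho(\delta/q)=\tfrac12\varPhi(q)+\rho(\delta/q).
\]
Taking $q=\delta/t$, we get
$\varPhi(1/t)\le2^9\varPhi(\delta/t)\le2^{10}\rho(t)$. This proves the first
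claim and \eqref{eq:tails}. Now \eqref{eq:doubling} follows from
Lemma~\ref{Lem:scaling}.
\end{proof}

We often use \eqref{eq:doubling} in the form $\rho(t/2)\le C\rho(t)$ without
comment.

\subsection{The law of the local time with constant clock}

Inequality \eqref{eq:conc} gives $Q(\eta_l,b)\le C(l\rho(b))^{-1/2}$. To bound
the density \eqref{eq:g} we need an exponent larger than one. We obtain it from
the jumps at several scales which \eqref{eq:doubling} guarantees.

\begin{Lem}\label{Lem:conc}
For $l,b>0$, we have $Q(\eta_l,b)\le C(l\rho(b))^{-19/18}$.
\end{Lem}
\begin{proof}
Let $Y_b$ be the sum of those jumps of $\eta$ on $[0,l]$ which exceed $b$.
Consider the statement
\begin{equation}\label{eq:beta}
 Q(Y_b,b)\le C(l\rho(b))^{-\beta}\qquad\text{for all }l,b>0.
\end{equation}
It holds for $\beta=1/2$ by \eqref{eq:conc}. We show that if it holds for some
$\beta\in(0,1)$, then it holds for $\frac12+\frac23\beta$. Two such steps lead
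to $5/6$ and then to $19/18$. Since $Q(\eta_l,b)\le Q(Y_b,b)$, this proves the
lemma.

Put $N=l\rho(b)$; we may assume $N\ge1$. Let
$a=\inf\{u>0:\rho(u)\le\rho(b)/2\}$. Then $b<a<\infty$ and
$\rho(a)\le\rho(b)/2<\rho(a/2)$. The variable $Z=Y_b-Y_a$ is independent of
$Y_a$. It is compound Poisson, with jumps in $(b,a]$ and total intensity between
$N/2$ and $N$. By \eqref{eq:conc}, $Q(Z,b)\le CN^{-1/2}$. Since
$\ce^y-1-y\le y^2$ for $|y|\le1$, we have
$\bP[\exp\{\pm(Z-\bP[Z])/(a\sqrt N)\}]\le\ce$, and so
\[
 \bP\bigl(|Z-\bP[Z]|>aN^{2/3}\bigr)\le2\exp(1-N^{1/6})\le CN^{-2}.
\]
Fix $u$. If $Y_a+Z\in[u,u+b]$ and $|Z-\bP[Z]|\le aN^{2/3}$, then $Y_a$ lies in a
deterministic interval of length $w=3aN^{2/3}$. Conditioning on $Y_a$, we get
\[
 Q(Y_b,b)\le Q(Z,b)\,Q(Y_a,w)+CN^{-2}.
\]
As $w>a$, we have $Q(Y_a,w)\le Q(Y_w,w)$. By \eqref{eq:doubling},
\[
 l\rho(w)\ge C^{-1}l\rho(a/2)\sqrt{a/(2w)}\ge C^{-1}N^{2/3}.
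\]
So \eqref{eq:beta}, applied at level $w$, yields
$Q(Y_b,b)\le CN^{-1/2-2\beta/3}$.
\end{proof}

\begin{Lem}\label{Lem:density}
For $t,l>0$, we have $g_t(l)\le C\min\{1/l,\rho(t)\}$.
\end{Lem}
\begin{proof}
For $z>0$, the set $\{b:\rho(b)>z\}$ is an interval $(0,b_z)$. For each $b$ in
it, Lemma~\ref{Lem:conc} gives $\bP(0<t-\eta_l\le b)\le C(lz)^{-19/18}$. Letting
$b\uparrow b_z$, we obtain
\[
 g_t(l)=\int_0^\infty\bP(\rho(t-\eta_l)>z)\cd z
 \le\int_0^\infty\bigl(1\wedge C(lz)^{-19/18}\bigr)\cd z\le\frac Cl.
\]
Next write $\eta_l$ as a sum of two independent copies of $\eta_{l/2}$. If
$\eta_l>t/2$, then one of the copies exceeds $t/4$. Conditioning on that copy
and using \eqref{eq:tails}, we get
\[
 g_t(l)\le\rho(t/2)+2\bP(\eta_{l/2}>t/4)\sup_ug_u(l/2)\le C\rho(t).\qedhere
\]
\end{proof}

The following lemma transfers this bound to an arbitrary starting point.

\begin{Lem}\label{Lem:start}
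For $x\in\bR$ and $t>0$, we have $\bP_x[\rho(t-T_0)]\le C\rho(t)$.
\end{Lem}
\begin{proof}
We may assume $x\ne0$. Under $\bP_x$, consider the Poisson point process of
excursions away from $x$. Those which hit zero arrive at the rate
$\alpha=n(T_{-x}<T_0)$, which equals $1/h^S(x)$ by \eqref{eq:hS}. Let $\zeta$ be
the local time at which the first of them arrives, and let $S$ be the time which
this excursion takes to reach zero. Let $\xi_l$ be the total length, up to local
time $l$, of the excursions which avoid zero. Then $\xi$, $\zeta$ and $S$ are
independent, $\xi$ is a subordinator, $\zeta$ is exponential with rate $\alpha$,
and $T_0=\xi_\zeta+S$.

On $\{\zeta>l\}$, the variable $\xi_l$ coincides with the inverse local time at
$x$. Hence
\begin{equation}\label{eq:xi}
 \ce^{-\alpha l}\bP_x[\rho(u-\xi_l)]\le g_u(l),\qquad u\in\bR.
\end{equation}
We bound the function
\[
 G(u)=\bP_x[\rho(u-\xi_\zeta)]
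 =\alpha\int_0^\infty\ce^{-\alpha l}\bP_x[\rho(u-\xi_l)]\cd l
\]
in two ways. First, $G\le\alpha$, since $\int g_u(l)\cd l\le1$. Second, let
$u>0$ and write $\xi_l$ as a sum of two independent copies of $\xi_{l/2}$. If
$\xi_l<u$, then one of the copies is at most $u/2$. Conditioning on it, and
using \eqref{eq:xi} and Lemma~\ref{Lem:density}, we get
\[
 \bP_x[\rho(u-\xi_l)]\le2\sup_{u/2\le u'\le u}\bP_x[\rho(u'-\xi_{l/2})]
 \le C\ce^{\alpha l/2}\rho(u).
\]
Thus $G(u)\le C\rho(u)$. We use the second bound on $\{S\le t/2\}$ and the first
on its complement. Since $S\le T_0$, \eqref{eq:tails} gives
\[
 \bP_x[\rho(t-T_0)]=\bP_x[G(t-S)]\le C\rho(t/2)+\alpha\bP_x(T_0>t/2)
 \le C\rho(t).\qedhere
\]
\end{proof}

\begin{proof}[Proof of (i) of Theorem~\ref{Thm:ratio}]
The first claim is in Lemma~\ref{Lem:rho}. Since $\bP_x(T_0=t)=0$, the strong
Markov property gives
\[
 \bP_x[f(L_t)]=f(0)\bP_x(T_0>t)+\int_0^\infty f(l)\,\bP_x[g_{t-T_0}(l)]\cd l.
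\]
By Lemmas~\ref{Lem:density} and~\ref{Lem:start},
$\bP_x[g_{t-T_0}(l)]\le C\bP_x[\rho(t-T_0)]\le C\rho(t)$. Together with
\eqref{eq:tails}, this proves \eqref{eq:bound}.
\end{proof}

\subsection{The ratio limit theorem}

In this subsection, $O$ and $o$ refer to $t\to\infty$. Call a finite random
variable $Y\ge0$ \emph{admissible} if $\bP(Y>t)=O(\rho(t))$ and
$\bP(|Y-t|\le R)=o(\rho(t))$ for every $R>0$. Part (ii) below is a form of the
classical fact that long-tailed laws of dominated variation are
subexponential~\cite{Goldie}.

\begin{Lem}\label{Lem:subexp}
\begin{enumerate}
 \item For every $s\in\bR$, we have $\rho(t+s)/\rho(t)\to1$. The variable $T_0$
 is admissible under every $\bP_x$.
 \item If $Y_1$ and $Y_2$ are independent and admissible, then
 \[
  \bP(Y_1+Y_2>t)=\bP(Y_1>t)+\bP(Y_2>t)+o(\rho(t)).
 \]
 \item For $l>0$, we have $\bP(\eta_l>t)/\rho(t)\to l$, and $\eta_l$ is
 admissible under $\bP$.
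\end{enumerate}
\end{Lem}
\begin{proof}
(i) Let $t>2R$. The Markov property at time $t/2$, under $n$ and under $\bP_x$,
gives
\begin{align*}
 n(|T_0-t|\le R)&\le\rho(t/2)\,\varepsilon_{t/2}(\{0\},R),\\
 \bP_x(|T_0-t|\le R)&\le\bP_x(T_0>t/2)\,\varepsilon_{t/2}(\{0\},R).
\end{align*}
Both right sides are $o(\rho(t))$ by \eqref{eq:eps} and Lemma~\ref{Lem:rho}.

(ii) We have $\bP(Y_1\vee Y_2>t)=\bP(Y_1>t)+\bP(Y_2>t)+O(\rho(t)^2)$. For every
$R>0$,
\[
 \bP(Y_2\le Y_1\le t<Y_1+Y_2)\le\bP(|Y_1-t|\le R)+\bP(Y_1>t/2)\bP(Y_2>R).
\]
Divide by $\rho(t)$, and let $t\to\infty$ and then $R\to\infty$. This shows that
the left side is $o(\rho(t))$. The same holds with the indices exchanged.

(iii) By (i), a variable with tail $\rho(t)/\rho(1)$, $t\ge1$, is admissible. By
(ii), its law is subexponential. The theorem of
Embrechts--Goldie--Veraverbeke~\cite{EGV} states that an infinitely divisible
law on $[0,\infty)$ has a tail asymptotic to that of its L\'evy measure,
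provided that the normalized restriction of the L\'evy measure to $(1,\infty)$
is subexponential. This gives the limit, and admissibility follows from (i).
\end{proof}

\begin{Prop}\label{Prop:hit}
For every $x\in\bR$, we have $H_t(x):=\bP_x(T_0>t)/\rho(t)\to h(x)$.
\end{Prop}
\begin{proof}[Proof in the case $m^2=\infty$]
By \eqref{eq:tails}, $0\le H_t\le Ch^S$. A path started from $x+y$ may reach
zero by way of $x$. So $T_0$ under $\bP_{x+y}$ is bounded by a sum of two
independent variables, distributed as $T_0$ under $\bP_y$ and under $\bP_x$. By
Lemma~\ref{Lem:subexp}, $H_t(x+y)\le H_t(x)+H_t(y)+o(1)$. Applying this also to
the pair $(x+y,-y)$, we get
\begin{equation}\label{eq:equi}
 \limsup_{t\to\infty}|H_t(x+y)-H_t(x)|\le Ch^S(y).
\end{equation}
Any sequence of times tending to infinity has a subsequence along which $H_t$
converges at all rational points. By \eqref{eq:equi} and the continuity of $h^S$
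at zero, $H_t$ then converges at all points. The limit $H$ satisfies $H(0)=0$
and $|H(x+y)-H(x)|\le Ch^S(y)$.

Now use \eqref{eq:last} with $f=1$ and with $t+s$ in place of $t$:
\[
 \bP_x\bigl[\bP_{X_s}(T_0>t)\bigr]
 =\bP_x(T_0>t+s)+\bP_x\Bigl[\int_0^s\rho(t+s-u)\cd L_u\Bigr].
\]
Divide by $\rho(t)$ and pass to the limit along the subsequence. On the left,
dominated convergence applies by Lemma~\ref{Lem:poisson}. On the right, we use
(i) of Lemma~\ref{Lem:subexp}. The result is $\bP_x[H(X_s)]=H(x)+\bP_x[L_s]$. By
Lemma~\ref{Lem:poisson}, $h$ satisfies the same equation. Hence $H-h=0$ by
Lemma~\ref{Lem:liouville}. As the original sequence was arbitrary, $H_t\to h$.
\end{proof}

\begin{proof}[Proof in the case $m^2<\infty$]
Consider \eqref{eq:rq} with $x=0$. The integral over $[1,\infty)$ stays bounded
as $q\to0+$, by \eqref{eq:L2}. On $(0,1)$ substitute $\lambda=\sqrt q\,u$. Since
$|q+\varPsi(\lambda)|\ge q+c_0\lambda^2$ and
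$\varPsi(\lambda)\sim m^2\lambda^2/2$, dominated convergence gives
\[
 \lim_{q\to0+}\sqrt q\,r_q(0)
 =\frac1\pi\int_0^\infty\frac{\mathrm du}{1+m^2u^2/2}=\frac1{\sqrt{2m^2}}.
\]
The non-increasing functions $\rho(t)$ and $\rho(t)+\bP_x(T_0>t)$ have the
Laplace transforms $1/(qr_q(0))$ and $(1+h_q(x))/(qr_q(0))$. By Karamata's
Tauberian theorem and the monotone density theorem \cite[Section 1.7]{BGT}, a
non-negative non-increasing function whose transform is asymptotic to
$aq^{-1/2}$, $a>0$, is asymptotic to $a/\sqrt{\pi t}$. Hence
$1+H_t(x)\to1+h(x)$.
\end{proof}

\begin{proof}[Proof of (ii) of Theorem~\ref{Thm:ratio}]
Proposition~\ref{Prop:hit} is \eqref{eq:ratio} for $f=1_{\{0\}}$. For $l>0$ we
have $\{L_t\le l\}=\{\eta_l\ge t\}$. Under $\bP_x$, the variable $\eta_l$ is the
sum of $T_0$ and an independent variable distributed as $\eta_l$ under $\bP$. By
Lemma~\ref{Lem:subexp} and Proposition~\ref{Prop:hit},
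$\bP_x(L_t\le l)/\rho(t)\to h(x)+l$. This is \eqref{eq:ratio} for
$f=1_{[0,l]}$.

Every $f\in\cL^1_+$ can be approximated, in the seminorm $|f(0)|+\|f\|_1$, by
non-negative functions in the linear span of these indicators. By
\eqref{eq:bound}, the resulting error in $\bP_x[f(L_t)]/\rho(t)$ is small
uniformly in $t$. So \eqref{eq:ratio} holds for $f$.
\end{proof}

\subsection{Proof of Theorem~\ref{Thm:const}}

Write $M^t_s=\bP_x[f(L_t)\,|\,\cF_s]/\rho(t)$.

\begin{proof}[Proof of a.s.\ convergence]
For $t>s$, the Markov property gives
\[
 M^t_s=\frac{\rho(t-s)}{\rho(t)}\cdot
 \frac{\bP_y[f(l+L_{t-s})]}{\rho(t-s)}\bigg|_{y=X_s,\ l=L_s}.
\]
The first factor tends to one. The second tends to $M^{(0)}_s$, by
\eqref{eq:ratio} applied to $f(l+\cdot)$.
\end{proof}

\begin{proof}[Proof of the martingale property and $\cL^1$ convergence]
Suppose first that $f\in\cL^1_+$ is bounded. For $t>2s$, \eqref{eq:bound} gives
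$M^t_s\le C\{h^S(X_s)\sup f+\|f\|_1\}$, which is integrable by
Lemma~\ref{Lem:poisson}. So $M^t_s\to M^{(0)}_s$ in $\cL^1(\bP_x)$, and
$M^{(0)}$ is a martingale.

If $m^2=\infty$, then $M^{(\gamma)}=M^{(0)}$. If $m^2<\infty$, we use the
following result from the appendix of~\cite{TY}, which does not require (A): if
$X$ is centred and not compound Poisson, and zero is regular for itself, then
$X_sf(L_s)$ is a martingale for every bounded Borel function $f$. Thus
$M^{(\gamma)}$ is a martingale in either case.

Subadditivity gives $h(y)\ge\lim_kh(ky)/k=|y|/m^2$, so $h^{(\gamma)}\ge0$. For
general $f\in\cL^1_+$, monotone convergence along $f\wedge k$ now shows that
$M^{(\gamma)}$ is a non-negative martingale. By \eqref{eq:ratio},
$\bP_x[M^t_s]\to h(x)f(0)+\|f\|_1=\bP_x[M^{(0)}_s]$. Scheff\'e's lemma turns the
almost sure convergence into $\cL^1$ convergence.
\end{proof}

\begin{Rem}\label{Rem:exp}
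Let $\mathbf e_q$ be an independent exponential time of rate $q$. By
\eqref{eq:eta},
\[
 r_q(0)\bP_x[F_sf(L_{\mathbf e_q})]
 =\frac{\int_0^\infty\ce^{-qt}\bP_x[F_sf(L_t)]\cd t}
 {\int_0^\infty\ce^{-qt}\rho(t)\cd t}.
\]
By \eqref{eq:doubling}, $\int_1^\infty\rho(t)\cd t=\infty$. So \eqref{eq:bound}
and Theorem~\ref{Thm:const} imply that this ratio tends to
$\bP_x[F_sM^{(0)}_s]$ as $q\to0+$. This recovers the exponential clock limit
of~\cite{TY}, now under (H).
\end{Rem}

\section{Local time penalization with set hitting time clock}\label{Sec:set}

\subsection{The law of the local time with set hitting time clock}

For a non-empty closed set $B$ with $0\notin B$, put $c_B=\bP[L_{T_B}]$ and
$h_B(x)=c_B\bP_x(T_B<T_0)$. The exponential law of $L_{T_B}$ under $\bP$ and the
strong Markov property give
\begin{equation}\label{eq:setlaw}
 c_B\bP_x[f(L_{T_B})]=h_B(x)f(0)
 +\Bigl(1-\frac{h_B(x)}{c_B}\Bigr)\int_0^\infty\ce^{-u/c_B}f(u)\cd u.
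\end{equation}
For compact sets and under (A), duality formulae related to the next lemma are
given by Zhao~\cite{Zhao}.

\begin{Lem}\label{Lem:dual}
We have $h_B(x)=h(x)+\widehat\bP[h(-X_{T_B})-h(x-X_{T_B})]$.
\end{Lem}
\begin{proof}
Hunt's switching identity \cite[Theorem VI.1.16]{BG} says that, for every $x$,
\[
 \bP_x[\ce^{-qT_B}r_q(-X_{T_B})]=\widehat\bP[\ce^{-qT_B}r_q(X_{T_B}-x)].
\]
Put $u_q(x)=\bP_x[\int_0^{T_B}\ce^{-qt}\cd L_t]$. By \eqref{eq:laplace}, the
left side above equals $r_q(-x)-u_q(x)$. Therefore
\[
 u_q(0)-u_q(x)=h_q(x)
 +\widehat\bP\bigl[\ce^{-qT_B}\{h_q(-X_{T_B})-h_q(x-X_{T_B})\}\bigr].
\]
As $q\to0+$, the left side tends to $c_B-c_B\bP_x(T_0<T_B)=h_B(x)$. By
\eqref{eq:hS}, the term in braces is bounded in modulus by $h^S(x)$, so
dominated convergence applies on the right.
\end{proof}

\subsection{Proof of Theorem~\ref{Thm:set}}

\begin{proof}[Proof of Theorem~\ref{Thm:set}]
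Since $X_{T_{B_k}}\in B_k$, Lemma~\ref{Lem:dual} and (ii) of
Theorem~\ref{Thm:h} give, for every $y$,
\[
 h_{B_k}(y)=h(y)+\frac y{m^2}\widehat\bP[\sgn X_{T_{B_k}}]+o(1)
 \longrightarrow h^{(\gamma)}(y).
\]
Paths are locally bounded, so $T_{B_k}\to\infty$ almost surely, and
$c_{B_k}\to\infty$ by Fatou's lemma. On $\{s<T_{B_k}\}$, the variable
$c_{B_k}\bP_x[f(L_{T_{B_k}})\,|\,\cF_s]$ equals the right side of
\eqref{eq:setlaw} with $X_s$ and $f(L_s+\cdot)$ in place of $x$ and $f$. Hence
it converges almost surely to $M^{(\gamma)}_s$. By \eqref{eq:setlaw}, its mean
converges to $h^{(\gamma)}(x)f(0)+\|f\|_1$, which equals
$\bP_x[M^{(\gamma)}_s]$ by Theorem~\ref{Thm:const}. Scheff\'e's lemma gives the
$\cL^1$ convergence.
\end{proof}

\begin{Rem}
Let $m^2<\infty$. The sets $\{a\}$ with $a\to\pm\infty$ give $\gamma=\pm1$. For
the sets $\{a,-b\}$ with $a,b\to\infty$, apply Lemma~\ref{Lem:dual} to the dual
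process, the set $\{a+b\}$ and the starting point $b$. Together with
Theorem~\ref{Thm:h}, this gives $\widehat\bP(T_a<T_{-b})=b/(a+b)+o(1)$. So
$\gamma=\lim(b-a)/(a+b)$, in agreement with the two-point result of~\cite{TY}
as corrected in~\cite{IY,Takeda}.
\end{Rem}

\section{Kac killing penalization with constant clock}\label{Sec:Kac}

\subsection{Late visits to a compact set}

Fix $\beta>0$, and put $W_t=\ce^{-\beta L_t}$ and $\psi_t(y)=\bP_y[W_t]$. Then
$\psi_t$ is non-increasing in $t$, and \eqref{eq:bound} gives
\begin{equation}\label{eq:psi}
 \psi_t(y)\le C\{h^S(y)+1/\beta\}\rho(t).
\end{equation}
For a compact set $K$, let $E^K_{s,t}$ be the event that $X$ visits $K$ during
$[s,t]$.

\begin{Lem}\label{Lem:late}
Let $x\in\bR$.
\begin{enumerate}
 \item For all $y\in\bR$ and $t>0$,
 \[
  \bP_x[W_tL^y_t]\le C\{h^S(x)+1/\beta\}\{h^S(y)+1/\beta\}\rho(t).
 \]
 \item For every compact set $K$, we have
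 $\displaystyle\lim_{s\to\infty}\limsup_{t\to\infty}
 \bP_x[W_t;E^K_{s,t}]/\rho(t)=0$.
\end{enumerate}
\end{Lem}
\begin{proof}
(i) By the Markov property,
\begin{equation}\label{eq:WL}
 \bP_x[W_tL^y_t]=\bP_x\Bigl[\int_0^tW_u\,\psi_{t-u}(y)\cd L^y_u\Bigr].
\end{equation}
For $u>t/2$ we use $W_u\le W_{t/2}$, \eqref{eq:psi}, the Markov property at
$t/2$ and \eqref{eq:last1}. This part of \eqref{eq:WL} is at most
$C\psi_{t/2}(x)\{h^S(y)+1/\beta\}$. The part $u\le t/2$ is at most
$\psi_{t/2}(y)\bP_x[\int_0^\infty W_u\cd L^y_u]$. In view of \eqref{eq:psi}, it
suffices to bound the last expectation by $2h^S(x)+1/\beta$.

We have $1-W_u=\int_0^u\beta W_s\cd L_s$, and
\[
 \bP_x\Bigl[\int_0^\infty\ce^{-qs}\beta W_s\cd L_s\Bigr]
 =\int_0^\infty\beta\ce^{-\beta l}\bP_x[\ce^{-q\eta_l}]\cd l
 =\frac{r_q(-x)}{r_q(0)+1/\beta}.
\]
So Fubini's theorem and the Markov property give
\begin{align*}
 \bP_x\Bigl[\int_0^\infty\ce^{-qu}W_u\cd L^y_u\Bigr]
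 &=r_q(y-x)-\frac{r_q(-x)r_q(y)}{r_q(0)+1/\beta}\\
 &=h_q(-y)-h_q(x-y)+\frac{r_q(y)\{h_q(x)+1/\beta\}}{r_q(0)+1/\beta}.
\end{align*}
By \eqref{eq:hS}, this is at most $2h^S(x)+1/\beta$. Now let $q\to0+$.

(ii) Let $S=\inf\{u\ge s:X_u\in K\}$ and $\bar\psi_u=\sup_{y\in K}\psi_u(y)$.
Take $R>0$ and $t>2(s+R)$. Split $E^K_{s,t}=\{S\le t\}$ into the events
$\{S\le t/2\}$, $\{t/2<S\le t-R\}$ and $\{t-R<S\le t\}$. Apply the strong Markov
property at $S$ on the first two, and the Markov property at $t/2$ on the third.
This gives
\[
 \bP_x[W_t;E^K_{s,t}]\le\psi_s(x)\bar\psi_{t/2}
 +\psi_{t/2}(x)\bar\psi_R+\psi_{t/2}(x)\,\varepsilon_{t/2}(K,R).
\]
By \eqref{eq:psi} and \eqref{eq:eps}, the upper limit in $t$ of the left side
divided by $\rho(t)$ is at most $c\{\rho(s)+\rho(R)\}$, where $c$ does not
depend on $s$ or $R$. Let $R\to\infty$ and $s\to\infty$.
\end{proof}

\subsection{Proof of Theorem~\ref{Thm:Kac}}

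We dominate the Kac weight by one-point weights, a device familiar from
Najnudel--Roynette--Yor~\cite{NRY} and Yano--Yano--Yor~\cite{YYY}.

\begin{proof}[Proof of Theorem~\ref{Thm:Kac}]
There are $\beta>0$ and a compactly supported probability measure $\mu_0$ such
that
\[
 \Gamma_t\le\overline W_t:=\int W^z_t\,\mu_0(\mathrm dz),
 \qquad\text{where }W^z_t=\ce^{-\beta L^z_t}.
\]
Indeed, if $B\ne\emptyset$, take $\beta=1$ and a point mass at a point of $B$.
Otherwise let $\beta\mu_0$ be the restriction of $\mu$ to a compact set of
positive mass, and use Jensen's inequality. By \eqref{eq:psi} and translation,
there is a constant $c$ with
\begin{equation}\label{eq:Gamma}
 \bP_y[\Gamma_t]\le c\{1+h^S(y)\}\rho(t),\qquad y\in\bR,\ t>0.
\end{equation}

Put $G_t=\Gamma_t/\overline W_t\in[0,1]$. Let $K$ be a compact set containing
$B$ and the support of $\mu_0$. Outside $E^K_{s,t}$, the processes
$\overline W_u$, $1_{\{T_B>u\}}$ and $\int_KL^y_u\,\mu(\mathrm dy)$ take the
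same values at $u=s$ and $u=t$. Hence, almost surely,
\[
 |G_t-G_s|\le1_{E^K_{s,t}}+\int_{K^c}L^y_t\,\mu(\mathrm dy).
\]
Fix $x$ and $z$. By Lemma~\ref{Lem:late}, translated by $z$, and the
subadditivity of $h^S$,
\[
 \limsup_{s\to\infty}\limsup_{t\to\infty}
 \frac{\bP_x[W^z_t|G_t-G_s|]}{\rho(t)}\le c'\int_{K^c}(1+h^S)\cd\mu,
\]
where $c'$ does not depend on $K$. Letting $K$ increase to $\bR$, we see that
the left side is zero. For fixed $s$, the ratio $\bP_x[W^z_tG_s]/\rho(t)$
converges as $t\to\infty$, by Theorem~\ref{Thm:const} translated by $z$. It
follows that $\bP_x[W^z_tG_t]/\rho(t)$ converges. By \eqref{eq:psi}, this ratio
is bounded uniformly in $t$ and in $z\in\operatorname{supp}\mu_0$. Integrating
against $\mu_0$ proves that $\varphi(x)$ exists and is finite.

The Markov property gives
$\bP_x[\Gamma_t\,|\,\cF_s]=\Gamma_s\bP_{X_s}[\Gamma_{t-s}]$. The almost sure
convergence now follows from (i) of Lemma~\ref{Lem:subexp}. The $\cL^1$
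convergence follows from \eqref{eq:Gamma}, Lemma~\ref{Lem:poisson} and dominated
convergence.

Finally let $B=\emptyset$, and put $A_t=\int L^y_t\,\mu(\mathrm dy)$. By
Jensen's inequality,
\[
 \bP_x[\Gamma_t]\ge\bP_x[W_t\ce^{-A_t}]
 \ge\psi_t(x)\exp\Bigl(-\frac{\bP_x[W_tA_t]}{\psi_t(x)}\Bigr).
\]
Here $\psi_t(x)/\rho(t)\to h(x)+1/\beta>0$ by \eqref{eq:ratio}, and
$\bP_x[W_tA_t]=O(\rho(t))$ by (i) of Lemma~\ref{Lem:late}. Thus $\varphi(x)>0$.
\end{proof}

\begin{Rem}
As in Remark~\ref{Rem:exp},
$\varphi(x)=\lim_{q\to0+}r_q(0)\bP_x[\Gamma_{\mathbf e_q}]$. So, in the cases
treated in~\cite{IbaSet,IbaKac,IR}, the descriptions of the exponential clock
limit given there apply to the constant clock limit as well.
\end{Rem}

\begin{thebibliography}{99}\small
\bibitem{BF} C.~Berg and G.~Forst, \emph{Potential Theory on Locally Compact
Abelian Groups}, Springer, 1975.
\bibitem{Bertoin} J.~Bertoin, \emph{L\'evy Processes}, Cambridge Univ.\ Press,
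1996.
\bibitem{BGT} N.~H. Bingham, C.~M. Goldie and J.~L. Teugels, \emph{Regular
Variation}, Cambridge Univ.\ Press, 1987.
\bibitem{BG} R.~M. Blumenthal and R.~K. Getoor, \emph{Markov Processes and
Potential Theory}, Academic Press, 1968.
\bibitem{EGV} P.~Embrechts, C.~M. Goldie and N.~Veraverbeke, Subexponentiality
and infinite divisibility, \emph{Z. Wahrsch.\ Verw.\ Gebiete} 49 (1979),
335--347.
\bibitem{Goldie} C.~M. Goldie, Subexponential distributions and
dominated-variation tails, \emph{J. Appl.\ Probab.} 15 (1978), 440--442.
\bibitem{GLM} T.~Grzywny, \L.~Le\.zaj and M.~Mi\'sta, Hitting probabilities for
L\'evy processes on the real line, arXiv:1911.05149.
\bibitem{GR} T.~Grzywny and M.~Ryznar, Hitting times of points and intervals for
symmetric L\'evy processes, arXiv:1501.04639.
\bibitem{IbaSet} K.~Iba, Conditioning to avoid bounded sets for a
one-dimensional L\'evy processes, arXiv:2501.02776.
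\bibitem{IbaMulti} K.~Iba, Multi-point local time penalizations with various
clocks for one-dimensional L\'evy processes, arXiv:2507.00457.
\bibitem{IbaKac} K.~Iba, Fredholm and Sturm--Liouville type characterizations of
the limit measure for the Kac killing penalization for L\'evy processes,
arXiv:2608.26642.
\bibitem{IR} K.~Iba and V.~Rivero, A Tanaka-type formula for compact sets and
equilibrium measures of L\'evy processes, arXiv:2606.17472.
\bibitem{IY} K.~Iba and K.~Yano, Two-point local time penalizations with various
clocks for L\'evy processes, arXiv:2404.06759.
\bibitem{Kesten} H.~Kesten, Ratio theorems for random walks II, \emph{J. Analyse
Math.} 11 (1963), 323--379.
\bibitem{KS} H.~Kesten and F.~Spitzer, Ratio theorems for random walks I,
\emph{J. Analyse Math.} 11 (1963), 285--322.
\bibitem{NRY} J.~Najnudel, B.~Roynette and M.~Yor, \emph{A Global View of
Brownian Penalisations}, MSJ Memoirs 19, 2009.
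\bibitem{Ornstein} D.~S. Ornstein, Random walks II, \emph{Trans.\ Amer.\ Math.\
Soc.} 138 (1969), 45--60.
\bibitem{Panti} H.~Pant\'{\i}, On L\'evy processes conditioned to avoid zero,
arXiv:1304.3191.
\bibitem{Petrov} V.~V. Petrov, \emph{Sums of Independent Random Variables},
Springer, 1975.
\bibitem{PS} S.~C. Port and C.~J. Stone, Hitting time and hitting places for
non-lattice recurrent random walks, \emph{J. Math.\ Mech.} 17 (1967), 35--57.
\bibitem{PYY} C.~Profeta, K.~Yano and Y.~Yano, Local time penalizations with
various clocks for one-dimensional diffusions, arXiv:1608.07006.
\bibitem{RVY} B.~Roynette, P.~Vallois and M.~Yor, Limiting laws associated with
Brownian motion perturbed by normalized exponential weights, I; and by its
maximum, minimum and local time, II, \emph{Studia Sci.\ Math.\ Hungar.} 43
(2006), 171--246 and 295--360.
\bibitem{SV} P.~Salminen and P.~Vallois, On subexponentiality of the L\'evy
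measure of the diffusion inverse local time; with applications to penalizations,
\emph{Electron.\ J. Probab.} 14 (2009), 1963--1991.
\bibitem{Sato} K.~Sato, \emph{L\'evy Processes and Infinitely Divisible
Distributions}, Cambridge Univ.\ Press, 1999.
\bibitem{Spitzer} F.~Spitzer, \emph{Principles of Random Walk}, Van Nostrand,
1964.
\bibitem{Takeda} S.~Takeda, Sample path behaviors of L\'evy processes
conditioned to avoid zero, arXiv:2211.12863.
\bibitem{TY} S.~Takeda and K.~Yano, Local time penalizations with various clocks
for L\'evy processes, arXiv:2203.08428.
\bibitem{Tsukada} H.~Tsukada, A potential theoretic approach to Tanaka formula
for asymmetric L\'evy processes, \emph{S\'eminaire de Probabilit\'es XLIX},
Springer, 2018.
\bibitem{YYY} K.~Yano, Y.~Yano and M.~Yor, Penalising symmetric stable L\'evy
paths, \emph{J. Math.\ Soc.\ Japan} 61 (2009), 757--798.
\bibitem{Zhao} M.~Zhao, On several properties of equilibrium measures for L\'evy
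processes, arXiv:2612.03179.
\end{thebibliography}
\end{document}
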